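# A short proof of white dwarf collapse above the Chandrasekhar mass

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Lin recently proved that a cold white dwarf of any mass slightly above the Chandrasekhar mass can collapse to a point in finite time. We give a short, self-contained proof of their theorem, including the core asymptotics, the boundary layer and the energy identity. With enclosed volume and pressure as unknowns, the Euler–Poisson system becomes two integral equations whose kernels are adjoint averaging operators. Only time derivatives then need to be estimated. The proof also gives smooth solutions, of every prescribed energy.

## 1. Results

### The model

Let $r(t,x)$ be the radius enclosing the mass $x\in[0,M]$, and let $R_b(t)=r(t,M)$. The radial Euler–Poisson system with Chandrasekhar's pressure law is

$$
r_{tt}+4\pi r^2\partial_xP(\rho)+\frac{x}{r^2}=0,\qquad \rho=\frac1{4\pi r^2r_x},\qquad P(\rho)=\int_0^\rho\frac{4\sigma^{2/3}\,d\sigma}{3\sqrt{1+\sigma^{2/3}}}.\tag{1}
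$$

The enthalpy is $h=4(\sqrt{1+\rho^{2/3}}-1)$ and the specific internal energy is $\mathfrak e=\rho^{-1}\int_0^\rho h$. Thus $dh=dP/\rho$ and $\mathfrak e'=P/\rho^2$.

A *classical solution* is a $C^2$ solution of (1) on $0<x<M$ such that $r_x>0$, $r\to0$ as $x\to0$, $\rho\to0$ as $x\to M$, and $r,r_t,\rho$ are bounded locally uniformly in $t$. Its energy

$$
\mathscr E=\int_0^M\Big(\frac12r_t^2+\mathfrak e(\rho)-\frac xr\Big)dx
$$

is finite and conserved. Indeed, the integrand is bounded because $r^3\ge cx$. Its time derivative is $-\partial_x(4\pi r^2r_tP)$, and this flux is bounded and vanishes at both ends.

A classical solution is a *smooth physical-vacuum solution* if it is smooth for $0<x<M$ and:

- **(S1)** near the centre, $r/x^{1/3}$ and $\rho$ are smooth positive functions of $(t,x^{1/3})$, even in $x^{1/3}$;
- **(S2)** with $\xi=(M-x)^{1/5}$, the functions $\rho/\xi^3$ and $(R_b-r)/\xi^2$ of $(t,\xi)$ are smooth and positive up to $\xi=0$;
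- **(S3)** $h$ is a $C^1$ function of the radius up to $R_b$, and $\partial_rh<0$ there.

This is the class of [1, Definition 2.1], with all derivatives controlled instead of sixteen.

A *profile* with parameter $\delta=-\beta^2/2\le0$, $\beta\ge 0$, is a smooth even function $w$ on $[-1,1]$ with

$$
w''+\frac2zw'+\pi w^3=-\frac34\delta,\qquad w(1)=0,\qquad -\frac{w'(z)}z>0\ \text{ on }[0,1].
$$

Put

$$
m(z)=4\pi\int_0^zw^3\zeta^2d\zeta,\quad M=m(1),\quad g=\frac m{z^3},\quad \varkappa=-w'(1),\quad I=4\pi\int_0^1w^3z^4dz .
$$

Then $w$ is comparable to $1-z$, the function $g$ is smooth, even and positive, and integration gives

$$
4w'=-z(g+\delta),\qquad g+\delta>0,\qquad M+\delta=4\varkappa.\tag{2}
$$

For $\delta=0$ this is the Lane–Emden star of index 3. Its mass is the Chandrasekhar mass $M_{\rm Ch}$ [2, 3].

### The theorems

**Theorem 1.**

1. If $M<M_{\rm Ch}$, then $R_b$ is bounded away from zero along every classical solution.
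2. There is $\varepsilon>0$ with the following property. For every $M\in(M_{\rm Ch},M_{\rm Ch}+\varepsilon)$ and every $\mathscr E\in\mathbb R$, there is a smooth physical-vacuum solution on some interval $[-T,0)$, of mass $M$ and energy $\mathscr E$, with $R_b(t)\to0$ as $t\uparrow0$. In particular its density converges weakly to the point mass $M$ at the origin.

Hence $M_{\rm Ch}$ is the infimum of the masses that admit complete collapse.

For the precise statement, fix a profile with $\delta<0$ and a number $e\in\mathbb R$. Define $\lambda(t)$ for small $t<0$ by $\dot\lambda=-\sqrt{e+\beta^2/\lambda}$ and $\lambda(0^-)=0$. Integration gives

$$
\lambda=(3\beta|t|/2)^{2/3}\big(1+O(|t|^{2/3})\big).
$$

Near the surface write $x=M-\lambda^4y^5$ and set

$$
Z=\frac{\lambda-r}{\lambda^2},\qquad Q=\frac{Z_y}y,\qquad G=\frac{Z-Z|_{y=0}}{y^2},\qquad \Theta=\frac\rho{y^3}.
$$

Let $Q_0,G_0,\Theta_0$ be the same quotients formed from the functions $\rho_0(y),Z_0(y)$ given by

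$$
P(\rho_0)=\frac\varkappa\pi y^5,\qquad Z_0=\frac1\varkappa+\frac{h(\rho_0)}{4\varkappa}.
$$

**Theorem 2.** For every profile with $\delta<0$ and every $e\in\mathbb R$, there is a smooth physical-vacuum solution of mass $M=m(1)>M_{\rm Ch}$ on some interval $[-T,0)$ with the following properties as $t\uparrow0$.

- **(a)** For each $z_0<1$, uniformly for $r\le z_0\lambda$,
$$\rho=\lambda^{-3}w(r/\lambda)^3\big(1+O(\lambda^2)\big),\qquad r_t=(\dot\lambda/\lambda)\,r\,\big(1+O(\lambda^2)\big).$$
- **(b)** $R_b=\lambda-\lambda^2/\varkappa+O(\lambda^3|\log\lambda|)$.
- **(c)** The functions $Q_0,G_0,\Theta_0$ are smooth and positive on $[0,\infty)$. For all $Y$ and $k$, in $C^k([0,Y])$,
$$Z-Z_0=O(\lambda|\log\lambda|),\qquad (Q,G,\Theta)-(Q_0,G_0,\Theta_0)=O(\lambda).$$
At the surface, $-\lambda^2\partial_rh=4\varkappa+O(\lambda)$.
- **(d)** $\mathscr E+4M=eI/2$.

### Previous work and what is new

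For $P=\rho^{4/3}$, the motion $r=\lambda z$ is an exact collapsing solution. It was found by Goldreich and Weber [4]; see also Makino [5] and Fu–Lin [6]. Theorem 1(1) is due to Cheng–Cheng–Lin [2].

Collapse for the exact law (1) is due to Chen and Lin [1, Theorems 1.1, 1.2 and 2.2], and theirs is the only proof I know of. They prove Theorem 2 for $e\ge0$ and $|\delta|$ small depending on $e$, with finite regularity and unspecified powers of the logarithm. They deduce Theorem 1(2) without the prescription of the energy. Their proof uses matched core and layer expansions to an order above 3500, weighted Sobolev spaces on four charts, a correction of the data to meet 24 constraints, a viscous regularization with Schauder theory, a modified energy, and two successive limits.

The contribution of this paper is a proof that needs none of these steps and no result of [1]. It rests on three observations.

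1. Near the surface, the ratio of the density to the Goldreich–Weber density is unbounded, but the ratio of the *pressures* stays close to one. With pressure as an unknown, the equation of state enters through one bounded function (Lemma 4). The boundary layer then needs no separate construction.
2. The only spatial operators are two time-independent averages $K$ and $K^*$. Their adjointness gives the energy estimate. The bound $(KK^*)^3:L^2\to L^\infty$ replaces all spatial Sobolev theory (Lemma 5).
3. Both properties survive when integrals are replaced by Riemann sums. Existence therefore reduces to ordinary differential equations with zero data.

Smoothness, arbitrary real $e$, and the removal of the smallness condition on $\delta$ are by-products.

Several ideas are borrowed. As in [1], we build an accurate approximate solution and then solve away from the singular time; compare Merle [7] and Guo–Hadžić–Jang [8]. The layer variables, the limits $\rho_0,Z_0$ and the energy comparison come from [1]. Recovering space derivatives from time derivatives is standard for physical vacuum problems [9]. Discretizing the Lagrangian label is standard for viscous gases [10]. The nonnegativity of the operator $L$ in Lemma 6 is known [4, 11]. The use of Jensen's inequality in Section 7 follows an idea from the Keller–Segel literature [12].

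## 2. Two integral equations

Label the shells by $z\in(0,1)$ through $x=m(z)$. Put $s=\log\lambda\le 0$ and $b^2=\beta^2+e\lambda$, and let $D$ be the $s$-derivative at fixed $z$. Then $\partial_t=-\lambda^{-3/2}bD$. For $r=\lambda W$ this gives

$$
r_t=\dot\lambda(W+DW),\qquad \lambda^2r_{tt}=b^2(D^2W+DW)+\delta(DW+W).\tag{3}
$$

The momentum equation in (1) becomes

$$
-4\pi\lambda^4P_x=H,\qquad H:=W^{-2}\{b^2(D^2W+DW)+\delta(DW+W)\}+xW^{-4}.\tag{4}
$$

Our unknowns $\eta$ and $p$ are defined by

$$
r=\lambda z\psi,\qquad \psi=(1+3\eta)^{1/3},\qquad P(\rho)=(w/\lambda)^4(1+p).\tag{5}
$$

The last relation determines $\rho$ as a function of $(s,z,p)$. Hence it determines

$$
J(p)=J(s,z,p):=\frac{w^3}{\lambda^3\rho}.
$$

Insert $W=z\psi$ in (4) and use $D\psi=\psi^{-2}D\eta$. This gives $zH=F[\eta]+g+\delta$, where

$$
F[\eta]=b^2\psi^{-4}D^2\eta+(b^2+\delta)\psi^{-4}D\eta-2b^2\psi^{-7}(D\eta)^2+\delta(\psi^{-1}-1)+g(\psi^{-4}-1).
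$$

By (2), the density relation and the momentum equation in (1) are therefore equivalent to

$$
\partial_z(z^3\eta)=z^2\big(J(p)-1\big),\qquad \partial_z(w^4p)=-zw^3F[\eta].\tag{6}
$$

We integrate the first equation from the centre and the second from the surface:

$$
\boxed{\ \eta=K[J(p)-1],\qquad p=K^*F[\eta],\ }\tag{7}
$$

$$
Kf(z)=z^{-3}\int_{(0,z]}\zeta^2f\,d\mu,\qquad K^*f(z)=w(z)^{-4}\int_{[z,1)}\zeta w^3f\,d\mu .
$$

Here $\mu$ is Lebesgue measure. In Lemma 5 and Section 5 we also use $\mu_n=\frac1n\sum_{i=1}^{n-1}\delta_{i/n}$, where $\delta_{i/n}$ is a unit point mass. In that case functions are evaluated only at the nodes $i/n$. Set

$$
\langle f_1,f_2\rangle=\int f_1f_2\,z^4w^3d\mu,\qquad \langle f_1,f_2\rangle_*=\int f_1f_2\,z^2w^4d\mu,
$$

with norms $\|\cdot\|$ and $\|\cdot\|_*$. For each of these measures, Fubini's theorem gives

$$
\langle Kf_1,f_2\rangle=\langle f_1,K^*f_2\rangle_*.\tag{8}
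$$

For Lebesgue measure, $3K1=1$, and $K^*(g+\delta)=1$ by (2). Jensen's inequality and (8) then give, for convex $\varphi$,

$$
\langle g+\delta,\varphi(3Kf)\rangle\le\langle g+\delta,3K\varphi(f)\rangle=3\langle1,\varphi(f)\rangle_*.\tag{9}
$$

For $\varphi\equiv1$ equality holds, and we obtain the virial identity

$$
\int_0^M\frac xz\,dx+\delta I=3\int_0^Mw\,dx.\tag{10}
$$

**Notation.** Put $[f]_j=\sum_{i\le j}|D^if|$, a pointwise quantity. For a positive function $f_0$, write $f=\mathcal O(f_0)$ if on some strip $(-\infty,s_0]\times(0,1)$ all the $D^jf$ exist, are continuous, and satisfy $|D^jf|\le C_jf_0$. No $z$-derivatives are involved. Define

$$
\omega=w+\lambda,\qquad X_a=\{f:\ f=\mathcal O(\lambda^a/\omega)\}.
$$

Elements of $X_a$ are $\mathcal O(\lambda^{a-1})$, and every $\mathcal O(\lambda^a)$ function lies in $X_a$. Constants may depend on the profile and on $e$.

Sections 3–5 prove the following.

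**Proposition 3.** System (7) has a solution with $\eta,p\in X_2$.

## 3. The pressure law and the averages

**Lemma 4.** For $|p|\le\frac12$ and $i,j\ge0$, the function $J(s,z,p)$ satisfies:

- **(a)** $0<J\le2$, $\ -\partial_pJ\ge\frac25J$, and $|\partial_s^i\partial_p^jJ|\le C_{ij}J$;
- **(b)** $|\partial_s^i\partial_p^j\{J-(1+p)^{-3/4}\}|\le C_{ij}\lambda^2/\omega^2$.

Moreover, uniformly for $\rho>0$:

- **(c)** $\frac14h+1=P^{1/4}+O(P^{-1/4})$ and $3\rho^{1/3}\le\mathfrak e+4=3P^{1/4}+O(P^{-1/4})$.

*Proof.* Put $\nu=(1+\rho^{2/3})^{-1}$, $\theta=P/(\rho P')$ and $\Gamma=P^{3/4}/\rho$. Then

$$
\theta=\int_0^1\frac{P'(\tau\rho)}{P'(\rho)}d\tau=\int_0^1\frac{\tau^{2/3}\,d\tau}{\sqrt{\nu+(1-\nu)\tau^{2/3}}}.
$$

The integrand lies between $\tau^{2/3}$ and $\tau^{1/3}$, and it is at least $\tau^{1/3}-\frac\nu2\tau^{-1/3}$. So $\theta\ge\frac35$ and $\frac34(1-\nu)\le\theta\le\frac34$. Since $\Gamma^{4/3}=\frac43\theta\sqrt{1-\nu}$, we get $0\le1-\Gamma\le2\nu$. In particular $\rho\ge P^{3/4}$, and so $\nu\le(1+P^{1/2})^{-1}$.

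In the variable $\ell=\log P$ we have $\partial_\ell=\theta\rho\partial_\rho$, and

$$
\partial_\ell\nu=-\tfrac23\theta\nu(1-\nu),\qquad \partial_\ell\theta=\theta\big(1-\tfrac13\theta(4+\nu)\big),\qquad \partial_\ell\Gamma/\Gamma=\tfrac34-\theta .
$$

These three polynomials vanish at $(\theta,\nu)=(\frac34,0)$. By induction, $\partial_\ell^j\Gamma/\Gamma$ is a polynomial vanishing there for every $j\ge1$. Hence it is $O(\nu)$.

Now $J=(1+p)^{-3/4}\Gamma$, where $\Gamma$ is evaluated at $\ell=4\log w-4s+\log(1+p)$. There $\nu\le C\lambda^2/\omega^2$. Also $\partial_pJ=-\theta J/(1+p)$. This proves (a) and (b).

For (c), note that $0\le\rho^{1/3}-P^{1/4}\le2\nu\rho^{1/3}\le2\rho^{-1/3}$. Also $0\le h+4-4\rho^{1/3}\le2\rho^{-1/3}$, and averaging gives $0\le\mathfrak e+4-3\rho^{1/3}\le3\rho^{-1/3}$. Finally $\rho^{-1/3}\le P^{-1/4}$. ∎

**Lemma 5.** For Lebesgue measure and for all $\mu_n$, with $C$ independent of $n$,

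$$
K1+K^*1\le C,\qquad |K^*f|\le Cz^{-1/2}w^{-2}\|f\|,\qquad (KK^*)^3|f|\le C\|f\|.\tag{11}
$$

For Lebesgue measure, also

$$
K\omega^{-2}+K^*\omega^{-1}\le C\omega^{-1}.\tag{12}
$$

Thus $K$ and $K^*$ preserve $X_a$, and $K$ maps $\mathcal O(\lambda^a/\omega^2)$ into $X_a$.

*Proof.* For each measure, each $z$ in its support, and $c\ge0$,

$$
\int_{(0,z]}\zeta^cd\mu\le z^{c+1},\qquad\int_{[z,1)}\zeta^{-2}d\mu\le\frac2z,\qquad\int\zeta^{-1/2}d\mu\le2 .
$$

The mirror images of these bounds under $z\mapsto1-z$ also hold. We use them separately for $z\le\frac12$ and $z\ge\frac12$, recalling that $w$ is comparable to $1-z$.

The first bound in (11) is immediate. The second follows from Cauchy–Schwarz and $\int_{[z,1)}\zeta^{-2}w^3d\mu\le Cw^4/z$. For the third, apply the remaining five operators in turn. Up to constants, the successive upper bounds are

$$
z^{-1/2}w^{-2}\ \xrightarrow{K}\ z^{-1/2}w^{-1}\ \xrightarrow{K^*}\ w^{-1}\ \xrightarrow{K}\ w^{-1/2}\ \xrightarrow{K^*}\ w^{-1/2}\ \xrightarrow{K}\ 1 .
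$$

For (12), use $\int_0^z(1-\zeta+\lambda)^{-2}d\zeta\le(1-z+\lambda)^{-1}$ and $K^*\omega^{-1}\le\min(K^*w^{-1},K^*\lambda^{-1})\le C\min(w^{-1},\lambda^{-1})$. ∎

## 4. An approximate solution

Eliminating $p$ turns (7) into

$$
\eta=\Phi(\eta):=K\big[J(K^*F[\eta])-1\big].
$$

At $\lambda=0$ and $\eta=0$, the formal derivative of $\Phi$ is $-AF_0$, where

$$
A=\tfrac34KK^*,\qquad F_0=\beta^2\big(D^2+\tfrac12D\big)-\delta-4g .
$$

These operators do not depend on $s$ and do not involve the boundary layer.

**Lemma 6.** If $a\ge2$ and $f\in X_a$, there is $\phi\in X_a$ with $\phi+AF_0\phi=f$.

*Proof.* Let $\mathcal H=L^2(z^4w^3dz)$. By (11), $\|K^*f_1\|_*\le C\|f_1\|$. Since $K^*$ is injective, (8) shows that $A$ is bounded, self-adjoint and injective on $\mathcal H$. Hence

$$
L=A^{-1}-4(g+\delta)
$$

is self-adjoint, with domain the range of $A$.

We claim that $L\ge0$. Write $Af_1=Kf_2$ with $f_2=\frac34K^*f_1$. Then (8), and (9) with $\varphi(\tau)=\tau^2$, give

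$$
\langle f_1,Af_1\rangle=\tfrac43\|f_2\|_*^2\ge4\langle g+\delta,(Af_1)^2\rangle,
$$

which is the claim.

Since $\delta=-\beta^2/2$, we have

$$
A^{-1}+F_0=\beta^2\big\{(D+\tfrac14)^2+\Lambda\big\},\qquad \Lambda=\beta^{-2}L-\tfrac{25}{16}\ge-\tfrac{25}{16}.
$$

By the spectral theorem, $S(\tau)=\exp(-\tau/4)\sin(\tau\sqrt\Lambda)/\sqrt\Lambda$ has norm at most $\tau\exp\tau$ for $\tau\ge0$. Also $\|D^jf\|\le C_j\lambda^a$, because $1/w\in\mathcal H$. As $a>1$, the Duhamel integral

$$
\tilde\phi(s)=-\beta^{-2}\int_0^\infty S(\tau)\,(F_0f)(s-\tau)\,d\tau
$$

converges, and $\|D^j\tilde\phi\|\le C_j\lambda^a$ for all $j$. It solves $(A^{-1}+F_0)\tilde\phi=-F_0f$. This is clear on each spectral subspace where $\Lambda$ is bounded, and it follows in general because $\Lambda$ is closed.

Thus $\phi=f+\tilde\phi$ satisfies $\phi=f-AF_0\phi$ and $\|D^j\phi\|\le C_j\lambda^a$. Iterating the equation gives

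$$
\phi=f-AF_0f+(AF_0)^2f-(AF_0)^3\phi .
$$

The first three terms lie in $X_a$. The last is a finite sum of terms $Ag_1Ag_2Ag_3D^j\phi$ with bounded functions $g_i(z)$. By (11), each operator $Ag_1Ag_2Ag_3$ is bounded from $\mathcal H$ to the bounded continuous functions on $(0,1)$. So the last term is $\mathcal O(\lambda^a)$. ∎

**Lemma 7.** We have $\Phi(0)\in X_2$. If $\eta\in X_2$ and $\phi\in X_a$ with $a\ge2$, then

$$
F[\eta+\phi]-F[\eta]-F_0\phi\in X_{a+1},\qquad \Phi(\eta+\phi)-\Phi(\eta)+AF_0\phi\in X_{a+1}.
$$

*Proof.* Since $F[0]=0$, we have $\Phi(0)=K[J(0)-1]$. This lies in $X_2$ by Lemma 4(b) and (12).

The expression $F[\eta]$ is a smooth function of $(\lambda,z,\eta,D\eta,D^2\eta)$. At $\lambda=0$, $\eta=0$, its derivatives in the last three variables are the coefficients of $F_0$. Along the segment from $\eta$ to $\eta+\phi$ they differ from these coefficients by $\mathcal O(\lambda)$. Integrating along the segment gives the first inclusion.

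It follows that $p=K^*F[\eta]\in X_2$, and that $q=K^*F[\eta+\phi]-p$ satisfies $q\in X_a$ and $q-K^*F_0\phi\in X_{a+1}$. By Lemma 4(b),

$$
J(p+q)-J(p)=q\int_0^1\partial_pJ(p+\tau q)\,d\tau=\big(-\tfrac34+\mathcal O(\lambda^2/\omega^2)\big)q=-\tfrac34q+\mathcal O(\lambda^{a+1}/\omega^2).
$$

Apply $K$ and use (12). ∎

**Lemma 8.** There are $\bar\eta,\bar p\in X_2$, and a function $R$ that is $\mathcal O(\lambda^N)$ for every $N$, such that

$$
\bar\eta=K[J(\bar p)-1],\qquad \bar p=K^*\big(F[\bar\eta]-R\big).\tag{13}
$$

*Proof.* Start with $\eta_2=0$. Suppose $\eta_a\in X_2$ and $f_a:=\Phi(\eta_a)-\eta_a\in X_a$. Solve $\phi_a+AF_0\phi_a=f_a$ by Lemma 6, and set $\eta_{a+1}=\eta_a+\phi_a$. Lemma 7 gives $f_{a+1}\in X_{a+1}$.

We sum the corrections by Borel's method. Let $\chi$ be smooth, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Choose $\sigma_a\to-\infty$ so fast that $\phi_a$ is defined for $s\le\sigma_a$ and

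$$
[\chi(\sigma_a-s)\phi_a]_a\le2^{-a}\lambda^{a-1}/\omega .
$$

The sum $\eta_\infty=\sum_{a\ge2}\chi(\sigma_a-s)\phi_a$ is locally finite, and $\eta_\infty-\eta_a\in X_a$ for every $a$. Indeed, for the $j$-th derivative, the displayed bound controls the sum of all terms of index greater than $\max(a,j)$. By Lemma 7, $\Phi(\eta_\infty)-\eta_\infty\in X_a$ for every $a$. Now set

$$
\bar p=K^*F[\eta_\infty],\qquad\bar\eta=\Phi(\eta_\infty),\qquad R=F[\bar\eta]-F[\eta_\infty].
$$

Then (13) holds, and $R$ lies in every $X_a$ by Lemma 7. ∎

## 5. The exact solution: proof of Proposition 3

Fix $s_1<0$ so that on $s\le s_1$ the functions $\bar\eta,\bar p,R$ satisfy their $X_2$ bounds, $|\bar\eta|+|\bar p|\le\frac18$, and $b^2\ge\beta^2/2$. After enlarging the constants, all the bounds $R=\mathcal O(\lambda^N)$ hold on this same half-line.

By (13), the pair $\eta=\bar\eta+u$, $p=\bar p+v$ solves (7) if

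$$
u=KU,\quad v=K^*V,\qquad U=J(\bar p+v)-J(\bar p),\quad V=F[\bar\eta+u]-F[\bar\eta]+R.\tag{14}
$$

### The discrete problem

For $n>|s_1|+1$, consider (14) with the measure $\mu_n$ and with $R$ replaced by $R_n=\chi(s+n)R$. Then $K$ and $K^*$ are triangular matrices with positive diagonals.

Restrict to $|u|,|v|<\frac16$. Since $\partial_pJ<0$, the map $(s,v)\mapsto(s,KU)$ is a diffeomorphism onto an open set. So the first equation expresses $v$ as a smooth function of $(s,u)$. The second equation then expresses $D^2u$ as a smooth function of $(s,u,Du)$.

We take the solution of this ordinary differential equation that vanishes for $s\le-n$. It continues towards $s_1$ as long as $|u|+|Du|+|v|\le\frac18$ at all nodes.

**Lemma 9.** Let $l\ge8$ and $B>0$. Suppose that on some half-line $s\le s_2$, where $s_2\le s_1$, the discrete solution satisfies $|u|,|v|\le\frac18$ and $[u]_{l+1}+[v]_l\le B$. Then on that half-line

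$$
[u]_{l+2}+[v]_{l+1}\le C(l,B)\,\lambda^2,
$$

with a constant independent of $n$ and $s_2$.

*Proof.* Put $k=2l$, $\alpha=b^2\psi^{-4}$ and $\gamma=-\partial_pJ$, evaluated at $\eta=\bar\eta+u$ and $p=\bar p+v$. Then $\alpha$ is comparable to $1$ and $|D\alpha|\le C$.

By Lemma 4(a), $0<\gamma\le C$ and $|D\gamma|\le C\gamma$. Also $|\partial_p\log J|\le C$. Hence every partial derivative of $J$ in $(s,p)$ is $O(\gamma)$ on the whole range $|p|\le\frac12$. We need no lower bound on $\gamma$.

*Step 1: differentiation.* For $0\le j\le k$ we claim that, pointwise,

$$
|U|\le C|v|,\qquad |D^{j+1}U+\gamma D^{j+1}v|\le C\gamma[v]_j,\tag{15}
$$

$$
|D^jV-\alpha D^{j+2}u|\le C[u]_{j+1}+[R_n]_j.\tag{16}
$$

The bound on $U$ is the mean value theorem. By the chain rule, $D^{j+1}J(p)$ is a linear combination of terms $c(s,z,p)\,D^{i_1}p\,D^{i_2}p\cdots$. Here $c$ is a partial derivative of $J$, and the orders are positive with sum at most $j+1$. The only term containing $D^{j+1}p$ is $\partial_pJ\,D^{j+1}p$.

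Insert $p=\bar p+v$, expand the products, and subtract the same expression at $\bar p$. Besides $-\gamma D^{j+1}v$, two kinds of terms remain.

- Terms $\{c(\bar p+v)-c(\bar p)\}D^{i_1}\bar p\,D^{i_2}\bar p\cdots$. These are $O(\gamma|v|)$.
- Terms with at least one factor $D^iv$, where $1\le i\le j$. At most one such factor has $i>l$, because the orders sum to at most $2l+1$. Bound the factor of highest order by $[v]_j$ and the others by $B$. These terms are $O(\gamma[v]_j)$.

This proves (15). The same expansion proves (16). There the coefficients are bounded smooth functions of $(\lambda,z,\eta)$, and the only term containing $D^{j+2}\eta$ is $\alpha D^{j+2}\eta$. The orders sum to at most $2l+2$, so at most one exceeds $l+1$.

*Step 2: energy.* The operators $K,K^*$ commute with $D$. So (8) and (14) give

$$
\langle D^{j+1}u,D^jV\rangle=\langle D^{j+1}U,D^jv\rangle_*.\tag{17}
$$

Define

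$$
E=\|u\|^2+\sum_{j=0}^k\Big(\|\alpha^{1/2}D^{j+1}u\|^2+\|\gamma^{1/2}D^jv\|_*^2\Big).
$$

Inserting (15) and (16) in (17) yields

$$
\langle D^{j+1}u,\alpha D^{j+2}u\rangle+\langle\gamma D^{j+1}v,D^jv\rangle_*\le CE+C\max_z\,[R_n]_k^2 .
$$

With the bounds on $D\alpha$ and $D\gamma$, this gives $DE\le C_0E+C_N\lambda^{2N}$ for every $N$, where $C_0$ does not depend on $N$. Choose $N\ge2$ with $2N>C_0$. Since $E=0$ for $s\le-n$,

$$
E(s)\le C_N\int_{-\infty}^s\exp\big(C_0(s-\sigma)+2N\sigma\big)d\sigma\le C\lambda^4 .
$$

In particular $\|[u]_{k+1}\|\le C\lambda^2$.

*Step 3: pointwise bounds.* By (14)–(16) and the positivity of the kernels,

$$
[u]_j\le CK[v]_j,\qquad [v]_j\le CK^*[u]_{j+2}+C\lambda^2\qquad(j\le k).
$$

Use this pair three times and then apply (11):

$$
[u]_{k-5}\le C(KK^*)^3[u]_{k+1}+C\lambda^2\le C\lambda^2 .
$$

Consequently $[v]_{k-7}\le C\lambda^2$. Since $l\ge8$, we have $k-5\ge l+2$ and $k-7\ge l+1$. ∎

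### Passage to the limit

Choose $s_0\le s_1$ with $C(8,\frac18)\exp(2s_0)\le\frac1{16}$. For $s\le s_0$, Lemma 9 improves the bound $[u]_9+[v]_8\le\frac18$ to $\frac1{16}$. By continuity, every discrete solution exists up to $s_0$ and satisfies this bound. Induction on $l$ in Lemma 9 then gives

$$
[u]_l+[v]_l\le C_l\lambda^2\qquad(s\le s_0,\ \text{all }l),\tag{18}
$$

uniformly in $n$.

In particular, all $D^jU$ and $D^jV$ are uniformly bounded. By (14), the functions $z^3D^ju$ and $w^4D^jv$ change by $O(1/n)$ between adjacent nodes. Interpolate $u$ and $v$ linearly in $z$. Then every $D^ju$ and $D^jv$ is uniformly Lipschitz on compact subsets of $(-\infty,s_0]\times(0,1)$.

By the Arzelà–Ascoli theorem, a subsequence converges locally uniformly together with all its $s$-derivatives. The functions $U,V$ converge locally uniformly and stay bounded, so the Riemann sums in (14) converge to the integrals. The limit solves (14) for Lebesgue measure and satisfies (18). Hence $u,v\in X_2$, and Proposition 3 is proved. ∎

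## 6. Proof of Theorem 2

Take $\eta,p$ from Proposition 3 and define $r,\rho$ by (5). The inequality $M>M_{\rm Ch}$ is proved in Section 7.

### Interior and centre

Equations (7) imply

$$
\eta(s,z)=\int_0^1\tau^2\big(J(p)-1\big)(s,\tau z)\,d\tau,\qquad \partial_z(w^4p)=-zw^3F[\eta].
$$

By the second identity, each $D^jp$ extends continuously to $z=0$. By the first, so does each $D^j\eta$. Extend $\eta$ and $p$ evenly. Both identities then hold for $|z|<1$, where their coefficients are smooth.

Suppose all $D^jp$ have $k$ continuous $z$-derivatives. The first identity gives the same for all $D^j\eta$. The second then gives $k+1$ derivatives for all $D^jp$. So $\eta$ and $p$ are smooth and even on $|z|<1$, and (6) shows that $r$ solves (1). Since $x^{1/3}=zg(z)^{1/3}$ is an odd smooth change of variable, (S1) holds.

Because $\psi=1+O(\lambda)$, the region $r\le z_0\lambda$ lies in $z\le(1+z_0)/2$ for small $\lambda$. There $\eta$, $D\eta$, $p$ and $J-1$ are $O(\lambda^2)$. Part (a) follows from $\rho=w^3/(\lambda^3J)$ and (3).

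### The surface radius

We have $J(p)-J(0)=O(\lambda^2/\omega)$, so (7) gives

$$
\eta(s,1)=\int_0^1z^2\big(J(0)-1\big)dz+O(\lambda^2|\log\lambda|).
$$

Put $\sigma=w/\lambda$. Then $J(0)$ is the function $\Gamma=P^{3/4}/\rho$ evaluated at $P=\sigma^4$, and $|\Gamma-1|\le C(1+\sigma)^{-2}$. The region $z\le\frac12$ contributes $O(\lambda^2)$. For $z\ge\frac12$ we have $z^2|dz|=\lambda(\varkappa^{-1}+O(\lambda\sigma))\,d\sigma$. Hence

$$
\eta(s,1)=\frac\lambda\varkappa\int_0^\infty(\Gamma-1)\,d\sigma+O(\lambda^2|\log\lambda|).
$$

Now $\Gamma\,d\sigma=dP/(4\rho)=dh/4$. So the integral equals $\lim_{P\to\infty}(h/4-P^{1/4})$, which is $-1$ by Lemma 4(c). Since $R_b=\lambda(1+3\eta(s,1))^{1/3}$, part (b) follows.

### The boundary layer

From (1),

$$
P^{1/5}=\rho^{1/3}\Big(4\int_0^1\tau^4(1+\tau^2\rho^{2/3})^{-1/2}d\tau\Big)^{1/5}.
$$

This is a smooth function of $\rho^{1/3}\in[0,\infty)$ with positive derivative. Hence $\rho=P^{3/5}\vartheta(P^{1/5})$, with $\vartheta$ smooth and positive on $[0,\infty)$.

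Fix $Y$ and work in the region $0<y\le Y$, $\lambda\le\lambda_Y$, with $\lambda_Y$ small. In the coordinates $(s,y)$ we have $D=\partial_s-\frac45y\partial_y$ and $W=1-\lambda Z$. Put $\Pi=P/y^5$. By (5), $P$ vanishes at the surface. Integrating (4) and using the density relation, we get

$$
\Pi=\frac5{4\pi}\int_0^1\tau^4H(s,\tau y)\,d\tau,\qquad \Theta=\Pi^{3/5}\vartheta(y\Pi^{1/5}),\qquad Q=\frac5{4\pi W^2\Theta}.\tag{19}
$$

The functions $\Theta_0$ and $Q_0$ are given by the last two formulas with $\Pi=\varkappa/\pi$ and $W=1$; for $Q_0$, use $dh=dP/\rho$. So they are smooth and positive.

Let $\mathcal B^k$ be the algebra of smooth functions $f$ on this region such that $D^j\partial_y^if$ is bounded for each $i\le k$ and each $j$. It contains $y$ and $\lambda$. It is preserved by $D$, because $\partial_yD=(D-\frac45)\partial_y$. It is also preserved by the average in (19), because dilations in $y$ commute with $D$.

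Since $M-m(z)$ is comparable to $(1-z)^4$, we have $1-z\le C\lambda$ in this region. Also $\psi-1=\mathcal O(\lambda)$. Therefore

$$
Z=\frac{1-z}\lambda+z\,\frac{1-\psi}\lambda\in\mathcal B^0 .
$$

Suppose $Z\in\mathcal B^k$. Then $W-1\in\lambda\mathcal B^k$. By (4) and $M+\delta=4\varkappa$, we get $H-4\varkappa\in\lambda\mathcal B^k$, and so $\Pi-\varkappa/\pi\in\lambda\mathcal B^k$. Using the case $k=0$, we decrease $\lambda_Y$ once so that $W$ and $\Pi$ stay in compact subsets of $(0,\infty)$. The chain rule in (19) now gives

$$
\Theta-\Theta_0,\ Q-Q_0\in\lambda\mathcal B^k.\tag{20}
$$

Thus $Z_y=yQ\in\mathcal B^k$, which means $Z\in\mathcal B^{k+1}$. By induction, (20) holds for every $k$.

All $(s,y)$-derivatives of $Z,Q,\Theta,H$ are therefore bounded, so these functions extend smoothly to $y=0$. Finally,

$$
G=\int_0^1\tau\,Q(s,\tau y)\,d\tau,\qquad Z=\frac{\lambda-R_b}{\lambda^2}+y^2G,\qquad \partial_rh=4\pi r^2P_x=-\lambda^{-2}W^2H .
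$$

With (20) and part (b), these identities prove (c). Now take $Y=1$ and shorten the time interval so that $\lambda\le\lambda_Y$ and $H>0$ in this region. Since $y=\lambda^{-4/5}\xi$, properties (S2) and (S3) follow.

### The energy

By (3), (5), Lemma 4(c) and $\eta,p\in X_2$, uniformly for $0<z<1$,

$$
\tfrac12r_t^2=\tfrac12\dot\lambda^2z^2+O(\lambda/w),\qquad \mathfrak e+4=\frac{3w}\lambda+O(\lambda/w),\qquad \frac xr=\frac x{\lambda z}+O(\lambda/w).
$$

The function $1/w$ is integrable against $dx=4\pi w^3z^2dz$. So (10) gives

$$
\mathscr E+4M=I\Big(\frac{\dot\lambda^2}2+\frac\delta\lambda\Big)+O(\lambda)=\frac{eI}2+O(\lambda).
$$

Since $\mathscr E$ is constant, (d) follows. ∎

## 7. The mass threshold: proof of Theorem 1

We first prove the radial case of the sharp inequality of [2]:

$$
\int_0^M\frac xr\,dx\le3c^{2/3}\int_0^M\rho^{1/3}dx,\qquad c=\frac M{M_{\rm Ch}}.\tag{21}
$$

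For this proof, let $w,m,g$ belong to the Lane–Emden profile, so that $\delta=0$. Label the shells by $x=c\,m(z)$ and put $f=c\,w^3/\rho$. The density relation gives $r^3=3z^3Kf$. Then (9) with $\varphi(\tau)=\tau^{-1/3}$ yields

$$
\int_0^M\frac xr\,dx=4\pi c^2\langle g,(3Kf)^{-1/3}\rangle\le12\pi c^2\langle1,f^{-1/3}\rangle_*=3c^{2/3}\int_0^M\rho^{1/3}dx .
$$

**Part (1).** Let $c<1$. Combine Lemma 4(c) and (21), and apply Jensen's inequality with $\int_0^Mdx/\rho=4\pi R_b^3/3$:

$$
\mathscr E+4M\ge3(1-c^{2/3})\int_0^M\rho^{1/3}dx\ge3(1-c^{2/3})\Big(\frac3{4\pi}\Big)^{1/3}\frac{M^{4/3}}{R_b(t)}.
$$

Conservation of energy now bounds $R_b$ from below.

**Every profile with $\delta<0$ has $M>M_{\rm Ch}$.** Apply (21) to the configuration $r=z$, $\rho=w^3$ of that profile. By (10), the left side of (21) is strictly larger than $3\int\rho^{1/3}dx$. Hence $c>1$.

**Part (2).** For $d\le0$, let $f_d$ be the regular solution of

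$$
f''+\frac2zf'+\pi f^3=-\frac34d,\qquad f(0)=1.
$$

Its integral form is

$$
-\frac{f'(z)}z=\int_0^1\tau^2\Big(\pi f(\tau z)^3+\frac34d\Big)d\tau .
$$

By Picard iteration, $f_d$ is smooth and even, and $f_d$ and $f_d'/z$ depend continuously on $d$. The Lane–Emden function $f_0$ has a finite first zero [3, Chapter IV]. The integral form shows that $-f_0'/z>0$ up to and slightly beyond that zero.

So for small $d\le0$, the function $f_d$ has a simple first zero $z_d$ depending continuously on $d$. The function $w(z)=z_df_d(z_dz)$ is then a profile with $\delta=z_d^3d$. These are the profiles used in [1].

Their mass is continuous in $d$. It equals $M_{\rm Ch}$ at $d=0$ and exceeds $M_{\rm Ch}$ for $d<0$. It therefore takes every value in some interval $(M_{\rm Ch},M_{\rm Ch}+\varepsilon)$. Given such a mass $M$ and any $\mathscr E\in\mathbb R$, apply Theorem 2 to a profile of mass $M$ with $e=2(\mathscr E+4M)/I$. ∎
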